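# 2SLS with Multiple Treatments: Which Choice Behavior Gives Proper Weights?

Claude

*Autonomous unpublished manuscript*

**Abstract:** Bhuller and Sigstad (2024) show that two moment conditions are necessary and sufficient for two-stage least squares (2SLS) with multiple treatments to assign proper weights. These conditions mix choice behavior with the distributions of the instruments and of response types. We determine what they require of behavior itself. With three or more treatments and arbitrary discrete or continuous instruments, proper weights survive small changes in the two distributions if and only if each treatment indicator has a *single margin*. For every fixed instrument distribution, we also characterize all selection models that guarantee proper weights. Finally, we compute how close the best estimand of any kind can come to a properly weighted average. For almost every first stage with finitely many instrument values, no estimand is exactly proper.

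## 1 Introduction

Researchers who want the separate effects of several treatments often enter all treatment indicators in one 2SLS regression. Under heterogeneous effects, a coefficient in this regression can weight some agents negatively and can pick up the effects of other treatments. When neither happens, 2SLS is said to *assign proper weights*. The main result of Bhuller and Sigstad (2024), henceforth BS, is that proper weights are equivalent to *average conditional monotonicity* together with *no cross effects*.

To see what this leaves open, take randomly assigned judges who acquit, convict, or incarcerate. The two conditions restrict certain averages across judges. Whether they hold depends on how judges decide cases, but also on each judge's caseload and on how common each kind of case is. A researcher can argue about how judges decide. She can rarely argue that caseloads balance an equation exactly. With a binary treatment she does not have to, because the monotonicity condition of Imbens and Angrist (1994) works for all caseloads and all case mixes. What is the corresponding condition with multiple treatments?

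This paper gives three results.

First, proper weights survive small changes in caseloads and case mix if and only if all agents who respond on a given treatment indicator take it up at exactly the same instrument values (Theorem 1). We call this the *single-margin* condition. The result allows any number of instruments, discrete or continuous, and a misspecified first stage. One consequence is that if the judges have three distinct conviction rates, 2SLS fails to assign proper weights for almost every allocation of cases, however the judges behave.

Second, an experimenter may choose a special instrument distribution on purpose. For every fixed distribution, we find all sets of response types that guarantee proper weights regardless of their shares (Theorem 2). With a saturated first stage and a mild richness requirement, the answer is again the single-margin condition.

Third, we allow any estimand, linear or not. Theorem 3 gives the exact minimax distance between an estimand and the range of type-specific effects. With finitely many instrument values, this distance is positive for almost every first stage.

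Existing behavioral conditions for 2SLS mainly concern just-identified models (Behaghel et al., 2013; Kirkeboen et al., 2016; BS; see also Chen, 2024), and Bai et al. (2024) derive sharp tests for closely related models. For overidentified models, BS and Humphries et al. (2025) obtain proper weights under threshold crossing when predicted treatments are linearly related. That condition again involves caseloads. Theorems 1 and 2 assume no selection model and allow overidentification. Their message resembles that of Mogstad et al. (2021), who show that monotonicity with several instruments nearly forces homogeneous choices.

Theorem 3 builds on Heckman and Pinto (2018), Navjeevan et al. (2023), and Goff (2024), who characterize when a given average of effects is identified. Closest is Kaji (2026), who rules out identification of margin-specific group effects in a class of compliance models for multi-arm experiments. We add the exact minimax distance, for arbitrary instruments and with no target group fixed in advance, and an impossibility result that depends only on the first stage.

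Section 2 presents the results for 2SLS, and Section 3 treats two special cases. Section 4 turns to other estimands, Section 5 applies the results to judges, and Section 6 concludes. The Appendix contains the proofs and results on ties and covariates.

## 2 Proper Weights and Choice Behavior

### 2.1 Definitions

The treatment is $T\in\{0,\dots,n\}$, with $n\ge2$ throughout. The instrument $Z\in\mathbb R^m$ has a finite, nonsingular variance. An agent's *response type* $S$ maps instrument values to treatments, with $(s,z)\mapsto s(z)$ jointly measurable. Potential outcomes $Y(t)$ are integrable, and we observe $Z$, $T=S(Z)$, and $Y=Y(T)$.

For $k=1,\dots,n$, the treatment indicators are either unordered, with $D_k=\mathbf 1[T=k]$ and $\beta_k=Y(k)-Y(0)$, or ordered, with $D_k=\mathbf 1[T\ge k]$ and $\beta_k=Y(k)-Y(k-1)$. Write $s_k(z)$ for the value of $D_k$ that type $s$ chooses at $z$, and let $v_s=(s_1,\dots,s_n)'$. We maintain the assumptions of BS.

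**Assumption 1** (Exogeneity and Exclusion). $(Y(0),\dots,Y(n),S)\perp Z$.

**Assumption 2** (Rank). $\operatorname{Cov}(Z,D)$ has rank $n$.

Let $p_k(z)=E[S_k(z)]$ be the *propensities*, and let $P$ be the linear projection of $D$ on a constant and $Z$. The instrument is *saturated* if it consists of indicators for all but one of finitely many values. BS (Lemma A.1) show that
$$
\beta^{\rm 2SLS}=E\big[w^S\,E[\beta\mid S]\big],\qquad w^s=\operatorname{Var}(P)^{-1}\operatorname{Cov}(P,v_s(Z)).
$$
2SLS *assigns proper weights* if $w^S$ is almost surely a non-negative diagonal matrix. Their main result (Corollary 4) equates non-negativity of the diagonal with average conditional monotonicity, and diagonality with no cross effects.

We call the law of $Z$ the *design* and the law of $S$ the *population*. To *reweight* a law is to multiply it by a positive function $g$, bounded and bounded away from zero, and renormalize. This is an *$\varepsilon$-reweighting* if $|g-1|\le\varepsilon$. Reweighting neither adds nor removes instrument values or types, and for small $\varepsilon$ it preserves Assumption 2. When $Z$ has finite support, "almost every design" refers to Lebesgue measure on the probability vectors over that support.

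**Definition 1** (Single Margin). There are sets $A_1,\dots,A_n$ such that, for almost every type $s$ and each $k$, the variable $s_k(Z)$ almost surely equals one of
$$
0,\qquad 1,\qquad \mathbf 1[Z\in A_k].
$$
In the last case, $s$ is a *$k$-complier*.

The sets $A_k$ may overlap and may contain many instrument values.

**Definition 2** (No Ties). For every vector $c$ with $\Pr[p(Z)=c]>0$, almost every type is almost surely constant on $\{z:p(z)=c\}$.

There are no ties if distinct instrument values have distinct propensity vectors, if $p(Z)$ has no atoms, or if each indicator satisfies Imbens–Angrist monotonicity.

### 2.2 Identification Results

Our main result is the following.

**Theorem 1.** *The following are equivalent.*

*(a) For some $\varepsilon>0$, 2SLS assigns proper weights under all $\varepsilon$-reweightings of the design and the population.*

*(b) 2SLS assigns proper weights under all reweightings of the design and the population that preserve Assumption 2.*

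*(c) The single-margin condition holds.*

*In that case $\beta_k^{\rm 2SLS}=E[\beta_k\mid S\text{ is a $k$-complier}]$.*

*If there are no ties, the equivalence remains true with the population held fixed in (a). If in addition $Z$ has finite support and (c) fails, then 2SLS fails to assign proper weights at almost every design.*

The conditions of BS appear to admit many response types with unequal weights. Theorem 1 shows that everything beyond a single margin depends on an exact cancellation. Whenever proper weights are stable, all $k$-compliers receive the same weight. The contrast with $n=1$ is sharp: there, monotonicity and a saturated instrument give proper weights at every design, with arbitrarily many complier groups.

Exact cancellations can, however, be built into a design. So now fix the design. Let $\mathcal S$ be a *selection model*, meaning a set of types that supports at least one population satisfying Assumption 2. Say that $\mathcal S$ *guarantees proper weights* if 2SLS assigns them in every such population. Let $f_k^s$ be the linear projection of $s_k(Z)$ on $Z-E[Z]$, which is the first stage of type $s$.

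**Theorem 2.** *At any design, $\mathcal S$ guarantees proper weights if and only if both of the following hold for each $l$.*

*(i) $\operatorname{Cov}(f_l^s,f_l^{s'})\ge0$ for all $s,s'\in\mathcal S$.*

*(ii) Either the variables $f_l^s$, $s\in\mathcal S$, span a one-dimensional space, or there are constants $c_{kl}$ with*
$$
\operatorname{Cov}(f_k^s,f_l^{s'})=c_{kl}\operatorname{Cov}(f_l^s,f_l^{s'})\qquad\text{for all $k$ and all }s,s'\in\mathcal S .
$$

These conditions involve neither population shares nor predicted treatments. They can be checked from the list of allowed types and the design.

**Example 1.** Two independent lotteries each name one of the treatments $0,1,2$ with equal probability. The instrument is saturated and the indicators are unordered. One type follows the first lottery and the other follows the second. Theorem 2 applies with $c_{12}=c_{21}=-1/2$, although the single-margin condition fails. With unequal shares there are no ties, so "almost every design" in Theorem 1 cannot be replaced by "every design." $\square$

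Such exceptions disappear once the model is moderately rich. Say that $s$ *responds on $k$* if $s_k(Z)$ is not constant.

**Corollary 1.** *Let the instrument be saturated. Suppose that for each $l$, the model $\mathcal S$ contains a type that responds only on $l$ and a type that responds on both $l$ and another indicator. Then, at every design, $\mathcal S$ guarantees proper weights if and only if its types satisfy the single-margin condition with common sets $A_1,\dots,A_n$.*

### 2.3 Testable Implications

The general first-stage test of BS (Proposition 4) has content only in subsamples. The next result uses the full population and allows ties.

**Proposition 1.**

*(i) Let $Z$ have finite support, and suppose some $p_l$ takes at least three values. Outside a null set of designs that depends only on $p$ and the support, no population with propensities $p$ gives proper weights.*

*(ii) Under the single-margin condition, each $p_k(Z)$ takes exactly two values and $E[Y-D'\beta^{\rm 2SLS}\mid Z]$ is constant.*

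By part (ii), the overidentifying restrictions hold under arbitrary effect heterogeneity. A researcher therefore cannot attribute their rejection to heterogeneity while maintaining that the weights are stably proper.

## 3 Special Cases

### 3.1 The Just-Identified Model

**Corollary 2.** *With a saturated instrument taking $n+1$ values, 2SLS assigns proper weights if and only if the single-margin condition holds.*

The necessity of a single margin in this model is established in the proof of Proposition 5 of BS. That proposition, as stated in the May 2024 version, further claims that each $A_k$ is a single instrument value. This further claim is too strong.

**Example 2.** Take three instrument values, unordered indicators, and equal shares of the types $(s(0),s(1),s(2))=(0,1,1)$ and $(0,0,2)$. The propensity vectors are $(0,0)$, $(\frac12,0)$, and $(\frac12,\frac12)$. The two coefficients equal the average of $\beta_1$ for the first type and the average of $\beta_2$ for the second. The weights are proper, yet $A_1=\{1,2\}$. With ordered indicators, full compliance $s(v)=v$ is another counterexample. $\square$

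A first-stage matrix that is not diagonal thus does not, by itself, refute proper weights.

### 3.2 One Coefficient of Interest

With three treatments, a researcher may care only about $\beta_1^{\rm 2SLS}$. This coefficient assigns proper weights if $w_{11}^S\ge0$ and $w_{12}^S=0$ almost surely.

**Proposition 2.** *Let $n=2$, let $p$ be affine in $z$ (as with a saturated instrument), and suppose there are no ties. Then $\beta_1^{\rm 2SLS}$ assigns proper weights under every reweighting of the design if and only if there is a set $A$ with the following property. For almost every $s$, and almost all $z,z'$ that are both in $A$ or both outside $A$,*
$$
s_2(z)=s_2(z')\qquad\text{and}\qquad\big(s_1(z)-s_1(z')\big)\big(p_1(z)-p_1(z')\big)\ge0 .
$$

In words, the instrument values split into two groups. Within each group nobody changes $D_2$, and $D_1$ satisfies ordinary monotonicity.

## 4 If the Condition Fails

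Can another estimand succeed where 2SLS does not? Fix the design, the population, and two treatments $t\ne t'$. An *outcome model* is a conditional law, given $S$, of potential outcomes in $[0,1]$. Each outcome model defines
$$
\tau(s)=E[Y(t)-Y(t')\mid S=s],\qquad I=[\operatorname{ess\,inf}\tau,\ \operatorname{ess\,sup}\tau].
$$
An *estimand* $\vartheta$ is any real function of the law of $(Y,T,Z)$. It may be chosen with knowledge of the population. Every properly weighted average of $\tau$ lies in $I$, even if its weights depend on the outcome model.

Let $K_t$ be the space of bounded functions $\delta$ with $E\big[\delta(S)\mathbf 1[S(z)=t]\big]=0$ for almost every $z$. These are the changes in mean outcomes under $t$ that leave observed means unchanged. Define
$$
\kappa=\sup\big\{\operatorname{ess\,inf}(\delta-\delta'):\ \delta\in K_t,\ \delta'\in K_{t'},\ |\delta|,|\delta'|\le\tfrac12\big\}\ \ge 0.
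$$

**Theorem 3.** *For any discrete or continuous instrument,*
$$
\min_{\vartheta}\ \sup_{\text{outcome models}}\operatorname{dist}(\vartheta,I)=\kappa .
$$
*The minimum is attained by an estimand that is affine in $E[Y\mathbf 1[T=t]\mid Z]$ and $E[Y\mathbf 1[T=t']\mid Z]$. If $\kappa>0$, there are two observationally equivalent outcome models, one with $\tau\ge\kappa/2$ and one with $\tau\le-\kappa/2$.*

*If $Z$ has finite support, then $\kappa=0$ if and only if there are $h,h'$ such that*
$$
\sum_z h(z)\mathbf 1[s(z)=t]=\sum_z h'(z)\mathbf 1[s(z)=t']\ \ge0\tag{1}
$$
*for all types in the population, with strict inequality for at least one.*

The equality in (1) is the row-space condition of Goff (2024), which Kaji (2026) calls alignment. That affine rules are minimax is a familiar principle of optimal recovery (see Donoho, 1994), adapted here to an interval-valued target.

**Corollary 3.** *Let $Z$ take $J<\infty$ values. In the set of choice probabilities $(\Pr[T=t\mid Z=z])_{t,z}$, there is a null set, given by finitely many hyperplanes depending only on $J$ and $n$, outside which $\kappa>0$. This holds for every compatible population, every design, and every pair of treatments.*

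Any selection model with finitely many instrument values that delivers a properly weighted effect must therefore impose an exact linear equation on the first stage.

## 5 Application: Conviction and Incarceration

Let $T=0,1,2$ denote acquittal, conviction without incarceration, and incarceration. Use ordered indicators and a saturated judge instrument. By Proposition 1, three distinct conviction rates, or three distinct incarceration rates, rule out proper weights for almost all caseloads. With three judges, the first stage also gives a sharp bound on the size of the failure.

**Proposition 3.** *Let $\{k,l\}=\{1,2\}$. Label three judges so that $r_j=p_l(j)$ satisfies $r_0\le r_1\le r_2$. Then*
$$
E|w_{kl}^S|\ \ge\ \frac{2(r_1-r_0)(r_2-r_1)}{\big|(r_2-r_1)p_k(0)-(r_2-r_0)p_k(1)+(r_1-r_0)p_k(2)\big|},
$$
*and some population with the same propensities attains the bound.*

For instance, let the conviction rates be $0.6,0.7,0.8$ and the incarceration rates $0.2,0.4,0.3$. The incarceration coefficient then puts total absolute weight of at least $2/3$ on conviction effects.

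Now allow any finite number of judges, and suppose they rank cases identically. Let $U$ be uniform on $[0,1]$, and give judge $z$ cutoffs $0<c_1(z)<c_2(z)<1$. Treatment is $0$ if $U<c_1(z)$, it is $1$ if $c_1(z)\le U<c_2(z)$, and it is $2$ otherwise.

**Proposition 4.** *For $(t,t')=(1,0)$, we have $\kappa=0$ if and only if there are judges $z,z'$ with $c_1(z)\ne c_1(z')$ and $c_2(z')\in\{c_1(z),c_2(z)\}$. For any two judges with $c_1(z)\ne c_1(z')$,*
$$
\kappa\le\frac{|c_2(z)-c_2(z')|}{2\,|c_1(z)-c_1(z')|}.
$$

Even a common ranking of cases thus permits an exactly proper estimand only if two cutoffs coincide. It permits a nearly proper one if two judges have similar incarceration rates and different conviction rates.

## 6 Conclusion

With multiple treatments, 2SLS assigns proper weights in a stable way exactly when each treatment indicator has a single margin. Special designs permit other selection models, and Theorem 2 describes all of them. With finitely many instrument values, changing the estimand restores exactly proper weights only on a null set of first stages.

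These are population results, and a failure of proper weights need not imply a large bias. When propensities take many values, the case for 2SLS should generally rest on showing that contamination is small, or on limiting effect heterogeneity.

## References

Bai, Y., S. Huang, and M. Tabord-Meehan (2024). Sharp testable implications of encouragement designs. arXiv:2411.09808.

Behaghel, L., B. Crépon, and M. Gurgand (2013). Robustness of the encouragement design in a two-treatment randomized control trial. IZA Discussion Paper.

Bhuller, M., and H. Sigstad (2024). 2SLS with multiple treatments. *Journal of Econometrics* 242, 105785. Numbering follows arXiv:2205.07836, version of May 23, 2024.

Buja, A., et al. (2019). Models as approximations II: A model-free theory of parametric regression. *Statistical Science* 34.

Chen, J. (2024). Potential weights and implicit causal designs in linear regression. arXiv:2407.21119.

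Donoho, D. (1994). Statistical estimation and optimal recovery. *Annals of Statistics* 22.

Goff, L. (2024). When does IV identification not restrict outcomes? arXiv:2406.02835.

Goldsmith-Pinkham, P., P. Hull, and M. Kolesár (2024). Contamination bias in linear regressions. *American Economic Review* 114.

Heckman, J., and R. Pinto (2018). Unordered monotonicity. *Econometrica* 86.

Humphries, J. E., A. Ouss, K. Stavreva, M. Stevenson, and W. van Dijk (2025). Conviction, incarceration, and recidivism: Understanding the revolving door. *Quarterly Journal of Economics*.

Imbens, G., and J. Angrist (1994). Identification and estimation of local average treatment effects. *Econometrica* 62.

Kaji, T. (2026). A LATE-targeting experimental design for multi-arm RCTs. arXiv:2610.25667.

Kirkeboen, L., E. Leuven, and M. Mogstad (2016). Field of study, earnings, and self-selection. *Quarterly Journal of Economics* 131.

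Mogstad, M., A. Torgovitsky, and C. Walters (2021). The causal interpretation of two-stage least squares with multiple instrumental variables. *American Economic Review* 111.

Navjeevan, M., R. Pinto, and A. Santos (2023). Identification and estimation in a class of potential outcomes models. arXiv:2310.05311.

## A Appendix: Proofs

Theorem 1 rests on two lemmas. The first passes from small reweightings to designs on finitely many points, and the second analyzes designs on $n+2$ points. Two older ideas lie behind this approach: Jacobi's analysis of least squares through exactly fitted subsets, and the link between reweighting invariance and correct specification (Buja et al., 2019).

Let $W$ be a random vector with law $\pi$. Take square-integrable instruments $\zeta(W)$ with $E[\zeta\zeta']$ nonsingular, bounded regressors $\xi(W)$ with $E[\zeta\xi']$ of full column rank, and a bounded outcome $y(W)$. For a finite measure $\rho$ such that $\int\zeta\xi'\,d\rho$ has full column rank, let $\theta(\rho)$ be the 2SLS coefficient vector, after dropping instruments that are redundant under $\rho$.

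A *box* is a rectangle with rational endpoints, or the whole space. A reweighting is *simple* if $g$ is a finite rational combination of indicators of boxes. There are countably many simple reweightings. We always take $\varepsilon$ small enough to preserve the rank condition.

**Lemma A.1.** *Suppose $\theta_j=0$ under all simple $\varepsilon$-reweightings of $\pi$. Then there is a set $\Omega$ with $\pi(\Omega)=1$ such that $\theta_j(\rho)=0$ for every finitely supported $\rho$ on $\Omega$ at which $\theta$ is defined.*

*Proof.* Let $\Gamma=(\zeta\zeta',\zeta\xi',\zeta y)$ and $(M,C,b)=\int\Gamma\,d\rho$. When $M$ is nonsingular and $C$ has full column rank, $\theta=(C'M^{-1}C)^{-1}C'M^{-1}b$. Hence $\theta_j=0$ if and only if the polynomial
$$
N(M,C,b)=e_j'\operatorname{adj}\big(C'\operatorname{adj}(M)C\big)\,C'\operatorname{adj}(M)\,b
$$
vanishes.

Let $L$ be the span of the vectors $E[\mathbf 1_R\Gamma]$ over boxes $R$. Finitely many boxes $R_i$ suffice to span it, and $E[\Gamma]\in L$. By hypothesis, $N$ vanishes at $E[\Gamma]+\sum_i x_iE[\mathbf 1_{R_i}\Gamma]$ for all small rationals $x_i$. So $N$ vanishes on $L$.

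If $\lambda\perp L$, then $\lambda\cdot\Gamma$ integrates to zero over every box, so it is almost surely zero. Thus $\Omega=\{\Gamma\in L\}$ has probability one. For finitely supported $\rho$ on $\Omega$, the moments of $\rho+\eta\pi$ lie in $L$. Therefore $\theta_j(\rho+\eta\pi)=0$ for small $\eta>0$.

It remains to let $\eta\to0$. Change basis so that $\zeta=(\zeta_1,\zeta_2)$, where $\zeta_2=0$ on the support of $\rho$ and $\int\zeta_1\zeta_1'\,d\rho$ is nonsingular. Replacing $\zeta_2$ by $\eta^{-1/2}\zeta_2$ does not change $\theta(\rho+\eta\pi)$. After this replacement, $M$ tends to the nonsingular matrix $\operatorname{diag}\big(\int\zeta_1\zeta_1'\,d\rho,\ E[\zeta_2\zeta_2']\big)$, and the $\zeta_2$-blocks of $C$ and $b$ tend to zero. Hence $\theta(\rho+\eta\pi)\to\theta(\rho)$. $\square$

**Remark A.1.** With finite support, $N$ is a polynomial in the design probabilities. So $\theta_j$ vanishes either on a null set of designs only, or at every full-support design where it is defined.

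Now take $W=Z$, $\zeta(z)=(1,z')'$, and $\xi(z)=(1,p(z)')'$. Since $D$ and $p(Z)$ have the same projection on $\zeta$, column $l$ of $w^s$ is the vector of slopes for the outcome $y=s_l$.

**Lemma A.2.** *Let $a$ be $\{0,1\}$-valued. Suppose that for $y=a$, the slopes on all $p_k$ with $k\ne l$ vanish under all simple $\varepsilon$-reweightings of the design. Then one of the following holds almost surely.*

*(I) $a$ is an affine function of $p_l$.*

*(II) There is a set $A=\{z:p(z)=c\}$ with $0<\pi(A)<1$ such that $p_l$ and $a$ are both constant outside $A$.*

*In particular, if $a(Z)$ is not constant, then $p_l(Z)$ takes exactly two values.*

*Proof.* Take $\Omega$ from Lemma A.1, common to all $k\ne l$. Call a set $B\subset\Omega$ of $n+1$ points a *basis* if $\zeta(B)$ and $\xi(B)$ are both linearly independent. A basis exists. Indeed, some $n+1$ coordinates $\bar\zeta$ of $\zeta$ have $\det E[\bar\zeta\xi']\ne0$, and for independent copies $Z_0,\dots,Z_n$ of $Z$ the Cauchy–Binet formula gives
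$$
(n+1)!\,\det E[\bar\zeta\xi']=E\big[\det(\bar\zeta(Z_i))_i\,\det(\xi(Z_i))_i\big].
$$

Fix a basis $B$. On $B$, 2SLS fits $a$ exactly, with some coefficient $\theta_B$. By Lemma A.1, $\xi'\theta_B$ is an affine function of $p_l$. Put $r=a-\xi'\theta_B$. If $r=0$ on $\Omega$, then (I) holds. Otherwise take any $z\in\Omega$ with $r(z)\ne0$.

*Step 1: $z$ has the same propensities as a point of $B$.* Put arbitrary masses $\rho_b>0$ on the points $b\in B$ and a small mass $\eta>0$ on $z$. There are two cases.

- If $\zeta(z)\in\operatorname{span}\zeta(B)$, the regression is exactly identified. Set $\psi=\zeta$.
- Otherwise the instruments span all functions on the $n+2$ points, so 2SLS is weighted least squares. Set $\psi=\xi$.

In both cases the residual is orthogonal to $\psi$, the vectors $\psi(b)$ are independent, and $\psi(z)=\sum_b\lambda_b\psi(b)$ with $\sum_b\lambda_b=1$. Write $d=\theta-\theta_B$, and let $e=r(z)-\xi(z)'d$ be the residual at $z$. Orthogonality gives
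$$
\xi(b)'d=\eta\,e\,\lambda_b/\rho_b\qquad(b\in B).
$$
If $e=0$, then $d=0$ and $r(z)=0$, a contradiction. So $e\neq0$. By Lemma A.1, $\xi'd$ is affine in $p_l$. Hence $(\lambda_b/\rho_b)_{b\in B}$ lies in the two-dimensional space
$$
V=\operatorname{span}\{1,\ p_l|_B\}\subset\mathbb R^B.
$$
The masses $\rho_b$ are arbitrary, so $V$ contains the unit vector of every $b$ with $\lambda_b\ne0$. Since $|B|\ge3$, two distinct unit vectors and the constant vector are independent. Thus $V$ contains exactly one unit vector, say that of $b^*$, and $\psi(z)=\psi(b^*)$. As $\zeta$ is injective and $z\notin B$, we must be in the second case, and $p(z)=p(b^*)$.

The point $b^*$ is determined by $V$ and does not depend on $z$. So $r=0$ on $\Omega\setminus A$, where $A=\{p=p(b^*)\}$.

*Step 2: exchanging $b^*$ and $z$.* Because $\zeta(z)\notin\operatorname{span}\zeta(B)$ and $\xi(z)=\xi(b^*)$, replacing $b^*$ by $z$ gives another basis with the same propensity vectors. By Step 1, its residual $\tilde r$ also vanishes on $\Omega\setminus A$.

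Now $r-\tilde r$ is an affine function of $p_l$. It is nonzero at $z$ and zero on $\Omega\setminus A$, a set that contains $B\setminus\{b^*\}$. Hence $p_l$ is constant on $\Omega\setminus A$, and so is $a=\xi'\theta_B$. By Assumption 2, $p_l(Z)$ is not constant, so $0<\pi(A)<1$. This is (II).

The last claim is immediate in both cases. $\square$

*Proof* (Theorem 1). Assume (c), and let $\gamma_k$ be the share of $k$-compliers. Then $p_k=\text{const}+\gamma_k\mathbf 1_{A_k}$, and $\gamma_k>0$ by Assumption 2. Each $s_k$ is exactly affine in $p_k$. So $w^s$ is diagonal, with $w_{kk}^s=\mathbf 1[s\text{ is a $k$-complier}]/\gamma_k$. This gives the formula for $\beta_k^{\rm 2SLS}$. Reweighting preserves (c), so (b) follows. Clearly (b) implies (a).

Assume (a). We derive (c) in three steps.

*Step 1: $p_l$ takes two values.* This step reweights only the design. There are countably many simple reweightings, so Lemma A.2 applies to $a=s_l$ for almost every $s$. Since $p_l(Z)$ is not constant, a positive mass of types responds on $l$. Thus $p_l(Z)$ takes two values. Let $A_l$ be the set where it takes the larger one, and let $\Delta_l>0$ be the gap.

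*Step 2: almost every $s_l$ is a function of $\mathbf 1_{A_l}$.* If there are no ties, this follows from Lemma A.2. In case (II), the set $A$ is $A_l$ or its complement, and $s_l$ is constant on $A$.

If there may be ties, we reweight the population. An $\varepsilon$-reweighting moves $p_l$ uniformly by at most $2\varepsilon/(1-\varepsilon)$, which we may take to be below $\Delta_l/2$. By Step 1, the new propensity also takes two values. It must therefore be a function of $\mathbf 1_{A_l}$.

For a box $R$, put $h=\mathbf 1_R-E[\mathbf 1_R\mid\mathbf 1_{A_l}]$ and $H(s)=E[s_l(Z)h(Z)]$. The preceding paragraph shows that $E[g(S)H(S)]=0$ whenever $|g-1|\le\varepsilon$. Taking $g=1$ and $g=1+\varepsilon\operatorname{sign}H$ gives $E|H(S)|=0$. Hence, for almost every $s$, the function $s_l-E[s_l\mid\mathbf 1_{A_l}]$ integrates to zero over every box. It is therefore almost surely zero.

*Step 3: the sign.* The remaining possibilities for $s_l$ are $0$, $1$, $\mathbf 1_{A_l}$, and $1-\mathbf 1_{A_l}$. The last gives $w_{ll}^s=-1/\Delta_l$ at every design and is excluded. This proves (c).

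Finally, let $Z$ have finite support, suppose there are no ties, and suppose the weights are proper on a set of designs of positive measure. By Remark A.1, the off-diagonal weights vanish at every full-support design satisfying Assumption 2. Steps 1 and 2 then apply, and Step 3 needs only one design with proper weights. So (c) holds. $\square$

*Proof* (Theorem 2). Center $P$, so that $P_k$ is the population average of $f_k^s$. As in Proposition 2 of BS, column $l$ of $w^s$ equals $we_l$ if and only if
$$
\operatorname{Cov}(P_k,f_l^s)=w\operatorname{Cov}(P_k,P_l)\quad\text{for all }k,\tag{A.1}
$$
and then $w=\operatorname{Cov}(P_l,f_l^s)/\operatorname{Var}(P_l)$. Let $V_l=\operatorname{span}\{f_l^s:s\in\mathcal S\}$, a finite-dimensional space.

*Sufficiency.* If $\dim V_l=1$, then $f_l^s$ is a multiple of $P_l$ and (A.1) holds. Otherwise, averaging (ii) gives $\operatorname{Cov}(P_k,f_l^s)=c_{kl}\operatorname{Cov}(P_l,f_l^s)$ and $\operatorname{Cov}(P_k,P_l)=c_{kl}\operatorname{Var}(P_l)$. Again (A.1) holds. Condition (i) gives $w\ge0$.

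*Necessity.* Take a finite $\mathcal S_0\subset\mathcal S$ whose first stages span every $V_l$ and which supports a population satisfying Assumption 2. Such a set exists because the mean of a finite-dimensional random vector lies in the convex hull of its values. The strictly positive share vectors $\mu$ satisfying Assumption 2 are open and dense in the simplex on $\mathcal S_0$. Letting $\mu$ tend to the point mass at $s'$ in $\operatorname{Cov}(P_l,f_l^s)\ge0$ gives (i) on $\mathcal S_0$.

Suppose $\dim V_l\ge2$, and let $\Pi$ be the orthogonal projection on $V_l$. Define linear maps
$$
F\mu=\sum_s\mu_s\Pi f_k^s,\qquad G\mu=\sum_s\mu_sf_l^s .
$$
By (A.1), $F\mu$ and $G\mu$ are linearly dependent on an open subset of the simplex. Dependence is a system of homogeneous quadratic equations, so it holds for all $\mu\in\mathbb R^{\mathcal S_0}$.

Write $F\mu=c(\mu)G\mu$ when $G\mu\ne0$. If $G\mu$ and $G\nu$ are independent, evaluating at $\mu+\nu$ gives $c(\mu)=c(\nu)$. Since $G$ has rank at least two, any two nonzero images are each independent of some third image. So $c$ is constant, and $F=cG$ by continuity. That is, $\Pi f_k^s=cf_l^s$ on $\mathcal S_0$, which is (ii).

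Any two further types can be added to $\mathcal S_0$, and doing so cannot change $c$. Hence (i) and (ii) hold on $\mathcal S$. $\square$

*Proof* (Corollary 1). Sufficiency follows from Theorem 1. For necessity, note that $f_k^s=s_k(Z)-E[s_k(Z)]$. Let $s'$ respond on $l$ and on some $k\neq l$, and let $s$ respond only on $l$. If $\dim V_l\ge2$, applying (ii) to the pair $(s,s)$ gives $c_{kl}=0$. Applying it to $(s',s')$ then gives $\operatorname{Cov}(s'_k,s'_l)=0$. This is impossible, because nonconstant indicators of disjoint or nested events are correlated. So $\dim V_l=1$, and any two nonconstant $s_l$ are equal or complementary. Condition (i) excludes complements. $\square$

*Proof* (Proposition 1). (i) Fix a nonconstant binary function $a$. By Lemma A.2, its slopes on the $p_k$, $k\neq l$, cannot all vanish at every design. By Remark A.1, they all vanish only on a null set. Take the union of these null sets over the finitely many $a$. Every population with propensities $p$ has a type with nonconstant $s_l$, so its weights are improper outside this union.

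(ii) The first claim was shown in the proof of Theorem 1. For the second,
$$
E[Y\mid Z=z]=E[Y(0)]+\sum_kE[\beta_kS_k(z)]=\text{const}+\sum_k\beta_k^{\rm 2SLS}\gamma_k\mathbf 1_{A_k}(z),
$$
and $\gamma_k\mathbf 1_{A_k}$ differs from $p_k$ by a constant. $\square$

*Proof* (Corollary 2). By Assumption 2, the $n+1$ vectors $\xi(z)$ are independent, so there are no ties. Each $s_l$ is fitted exactly, so $w^s$ does not depend on the design. Apply Theorem 1 with the population fixed. $\square$

*Proof* (Proposition 2). Here $P=p(Z)$ and Assumption 2 holds under every reweighting. Suppose almost every $s_2$ is a function of $\mathbf 1_A$. Then $p_2$ is a nonconstant function of $\mathbf 1_A$. By the Frisch–Waugh–Lovell theorem, $w_{1l}^s$ is a positive multiple of
$$
E\big[\operatorname{Cov}(p_1(Z),s_l(Z)\mid\mathbf 1_A)\big].\tag{A.2}
$$
This is zero for $l=2$, and the stated inequality makes it non-negative for $l=1$. This proves sufficiency.

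Conversely, Lemma A.2 with $l=2$ requires only $w_{12}^s=0$. Steps 1 and 2 of the proof of Theorem 1 thus provide $A$. Suppose the inequality fails for $s$ on a set of pairs of positive measure. Then, for some rational $c$, one of the two groups contains sets $G_1\subset\{s_1=1,\ p_1<c\}$ and $G_0\subset\{s_1=0,\ p_1>c\}$ of positive probability.

With $g=\eta+\mathbf 1_{G_0\cup G_1}$ and small $\eta$, expression (A.2) is negative for $l=1$. Approximating $g$ boundedly in probability, it is also negative under some simple reweighting. There are countably many of these, so such types have probability zero. $\square$

*Proof* (Theorem 3). *Lower bound.* Take $\delta,\delta'$ as in the definition of $\kappa$, with $\delta-\delta'\ge c>0$. Let $U$ be uniform and independent of $(S,Z)$. Define two outcome models, one for each sign, by
$$
Y(t)=\mathbf 1[U\le\tfrac12\pm\delta(S)],\qquad Y(t')=\mathbf 1[U\le\tfrac12\pm\delta'(S)],
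$$
with $Y(j)=\mathbf 1[U\le\frac12]$ for all other $j$. In both models, $\Pr[Y=1,T=j\mid Z]=\frac12\Pr[T=j\mid Z]$ for every $j$. So they are observationally equivalent. One has $\tau\ge c$ and the other has $\tau\le-c$. Every estimand is therefore at distance at least $c$ from $I$ in one of them. Any $c\in(0,\kappa)$ is feasible, which proves the lower bound and the claim about signs.

*Upper bound.* On pairs of bounded functions of $S$, define the sublinear functional
$$
Q(u,u')=\operatorname{ess\,sup}(u-u')+2\kappa\max\{\|u\|_\infty,\|u'\|_\infty\}.
$$
It is non-negative on $K=K_t\times K_{t'}$. To see this, scale the larger norm to $\frac12$ and apply the definition of $\kappa$ to $(-u,-u')$. By the Hahn–Banach theorem, there is a linear functional $\Lambda\le Q$ that vanishes on $K$.

Given an outcome model, let $u=E[Y(t)\mid S]-\frac12$ and $u'=E[Y(t')\mid S]-\frac12$. We have
$$
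E\big[u(S)\mathbf 1[S(z)=t]\big]=E\big[(Y-\tfrac12)\mathbf 1[T=t]\mid Z=z\big],
$$
and likewise for $u'$. The data thus determine $(u,u')$ up to an element of $K$. So $\vartheta=\Lambda(u,u')$ is a well-defined affine estimand. Applying $\Lambda\le Q$ to $\pm(u,u')$ gives
$$
\operatorname{ess\,inf}\tau-\kappa\le\vartheta\le\operatorname{ess\,sup}\tau+\kappa .
$$

*Finite support.* If $\kappa=0$, then $\min(u-u')\le\Lambda(u,u')\le\max(u-u')$ for all pairs. Hence $\Lambda(u,u')=E[\omega(S)(u(S)-u'(S))]$ for some $\omega\ge0$ with mean one. Since $\Lambda$ vanishes on $K$, the function $\omega$ is orthogonal to both $K_t$ and $K_{t'}$. The orthogonal complement of $K_t$ is spanned by the functions $s\mapsto\mathbf 1[s(z)=t]$, and likewise for $t'$. This gives (1).

Conversely, let $\omega$ be the common value in (1). Then $E[\omega(\delta-\delta')]=0$ on $K$, so $\min(\delta-\delta')\le0$ and $\kappa=0$. $\square$

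*Proof* (Corollary 3). There are finitely many sets of types and pairs of treatments. For each combination for which (1) has a solution, fix one. It has $h\ne0$. Write $q_t(z)=\Pr[T=t\mid Z=z]$. Averaging (1) over any population supported on that set gives
$$
\sum_zh(z)q_t(z)=\sum_zh'(z)q_{t'}(z).
$$
Because a third treatment exists, the feasible pairs $(q_t,q_{t'})$ have nonempty interior in $\mathbb R^{2J}$. Each of these finitely many equations therefore defines a proper hyperplane. $\square$

*Proof* (Proposition 3). The vector $h=(r_2-r_1,\,-(r_2-r_0),\,r_1-r_0)$ is orthogonal to the constant and to $p_l$. The fit of $s_l$ is exact, so $w_{kl}^s=(h\cdot s_l)/(h\cdot p_k)$, where $h\cdot p_k\neq0$ by Assumption 2. Since $E[h\cdot S_l]=0$,
$$
E|h\cdot S_l|=2E(h\cdot S_l)^+\ge2(r_1-r_0)\Pr[S_l(2)=1,\,S_l(1)=0]\ge2(r_1-r_0)(r_2-r_1).
$$
Both inequalities are equalities when $S_l(j)=\mathbf 1[U\le r_j]$ with $U$ uniform. To complete this to a population with the given propensities, draw each $S(j)$ from the law of $T$ given $Z=j$ and $D_l=S_l(j)$. $\square$

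*Proof* (Proposition 4). Condition (1) asks for a non-negative, nonzero function of $u\in[0,1)$ of the form
$$
\sum_zh(z)\mathbf 1[c_1(z)\le u<c_2(z)]=\sum_zh'(z)\mathbf 1[u<c_1(z)].
$$
If $z,z'$ are as stated, the indicator of the interval between $c_1(z)$ and $c_1(z')$ has both representations.

If there is no such pair, then no second cutoff equals a first cutoff, and judges who share $c_2$ also share $c_1$. The right side has no jump at any second cutoff. So $h$ sums to zero over each group of judges who share $c_2$. These judges have identical intervals, so the left side is zero.

For the bound, take $\delta\in K_1$ and $\delta'\in K_0$, viewed as functions of $u$. The definitions of these spaces give
$$
\int_{c_1(z)}^{c_1(z')}\delta'=0,\qquad\int_{c_1(z)}^{c_1(z')}\delta=\int_{c_2(z)}^{c_2(z')}\delta .
$$
If $|\delta|\le\frac12$, the average of $\delta-\delta'$ between the two first cutoffs is therefore at most the stated bound. $\square$

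## B Appendix: Additional Results

### B.1 Ties in a Fixed Population

Theorem 1 needs no assumption on ties when the population is also reweighted. When only the design is reweighted, ties allow one further kind of behavior.

**Proposition B.1.** *Let $p$ be affine in $z$, and hold the population fixed. The weights are proper under all small reweightings of the design if and only if the following holds for each $k$. The propensity $p_k$ takes two values, with the larger one on a set $A_k$, and almost every $s_k$ has one of these forms:*

1. *$0$, $1$, or $\mathbf 1_{A_k}$;*
2. *zero outside $A_k$, provided $p$ is constant on $A_k$;*
3. *one on $A_k$, provided $p$ is constant outside $A_k$.*

*Proof.* By Lemma A.2 and Step 1 of the proof of Theorem 1, it is necessary that $p_k$ take two values and that almost every $s_k$ satisfy (I) or (II). In both cases $E[s_k(Z)\mid p(Z)]$ is affine in $p_k$ at every design. Since $P=p(Z)$, the cross weights vanish, and $w_{kk}^s$ has the sign of $E[s_k\mid A_k]-E[s_k\mid A_k^c]$. Among the functions satisfying (I) or (II), this is non-negative exactly for the listed forms. $\square$

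With a fixed population, ties, and a misspecified first stage all at once, Lemma A.2 remains necessary, but we do not claim a converse.

### B.2 Covariates

Let $X$ take finitely many values, let Assumption 1 hold given $X$, and include fixed effects for $X$ in both stages. Write $\ddot Z=Z-E[Z\mid X]$, and let $\ddot P$ be the projection of $D$ on $\ddot Z$. Assume that $\operatorname{Var}(\ddot Z)$ is nonsingular and that $\operatorname{Cov}(\ddot Z,D)$ has rank $n$. The instruments may include interactions with $X$. BS (Proposition B.1) show that the weight matrix of type $s$ in cell $x$ is
$$
w^{s,x}=\operatorname{Var}(\ddot P)^{-1}\operatorname{Cov}(\ddot P,v_s(Z)\mid X=x).
$$
They interpret these weights under the assumption that the matrices $\operatorname{Var}(\ddot P\mid X=x)$ are proportional. The next result does not need that assumption.

**Proposition B.2.**

*(i) Suppose the selection model allows, in every cell, the type that always chooses treatment $0$. Then Theorem 2 holds with $s$ replaced by $(s,x)$ and with $f_k^{s,x}$ defined as the projection of $\mathbf 1[X=x]s_k(Z)$ on $\ddot Z$.*

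*(ii) Suppose $\operatorname{Cov}(Z,D\mid X=x_0)$ has rank $n$ and some propensity is nonconstant in another cell $x_1$. Then arbitrarily small reweightings of the law of $(X,Z)$ give improper weights. With finite support, the weights are improper at almost every design.*

Part (ii) is an instrumental-variables counterpart of the contamination bias in Goldsmith-Pinkham et al. (2024). No restriction on choice behavior removes it.

*Proof.* (i) We have $\operatorname{Cov}(\ddot P,f^{s,x})=\Pr[X=x]\operatorname{Cov}(\ddot P,v_s(Z)\mid X=x)$ and $\ddot P=\sum_x\int f^{s,x}\,d\mu_x(s)$, where $\mu_x$ is the law of $S$ in cell $x$. The type that always chooses $0$ has $f=0$ and can absorb the leftover mass in each cell. So any positive vector of coefficients on finitely many $f^{s,x}$ is attainable up to a common positive factor. That factor does not affect properness, and the proof of Theorem 2 applies.

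(ii) Let $p_l(x_1,\cdot)$ be nonconstant, and put $y=\mathbf 1[X=x_1]p_l(x_1,Z)$. Its slope vector is $\Pr[X=x_1]\,E[w^{S,x_1}e_l\mid X=x_1]$, which is a multiple of $e_l$ under proper weights. If either claim were false, Lemma A.1 and Remark A.1 would make this slope vector a multiple of $e_l$ for all finitely supported designs on a set of probability one.

Construct such a design as follows. In cell $x_0$, put positive probabilities $\rho$ on a basis $B$, which exists as in Lemma A.2. In cell $x_1$, put a small mass $2\eta$ on each of two points whose differences $\Delta z$ and $\Delta p$ satisfy $\Delta p_l\ne0$. In every other cell, use one point.

If $\Delta z$ lies in the span of the differences between points of $B$, the regression is exactly identified, and we set $\psi=z$. Otherwise the first stage is saturated, and we set $\psi=p$. In both cases $\psi(B)$ is affinely independent and $\Delta\psi\ne0$. After removing the fixed effects, the moment condition for a slope vector $ce_l$ reads
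$$
c\operatorname{Cov}_\rho(\psi,p_l)=\eta(1-c)\,\Delta p_l\,\Delta\psi .
$$
This rules out $c=0$. So $\operatorname{Cov}_\rho(\psi,p_l)$ is a multiple of $\Delta\psi$ for every $\rho$. Letting $\rho$ concentrate on two points shows that $\psi(b)-\psi(b')$ is a multiple of $\Delta\psi$ whenever $p_l(b)\ne p_l(b')$.

Since $|B|\ge3$ and $p_l$ is not constant on $B$, some point of $B$ differs in $p_l$ from two others. Their three values of $\psi$ are then collinear, contradicting affine independence. $\square$
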